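\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Riemann derivatives of all orders]
{Uniqueness and convexity theorems \\ for Riemann derivatives of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Schwarz's theorem on the second symmetric derivative to all orders. If a function has
$n-2$ derivatives and its lower Riemann derivate of order $n$ is everywhere non-negative,
then its derivative of order $n-2$ is convex. In particular, the function is a polynomial when the
Riemann derivative vanishes. This settles the cases $n\ge5$, left open by the work of Verblunsky and Saks.
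For merely continuous functions, and for every generalized Riemann derivative, we show that
uniqueness can fail only in the presence of an isolated singularity of an explicit kind.
A sharp uniqueness theorem for Riemann summable trigonometric series follows.
\end{abstract}

\maketitle

\section{Description of results} \label{sec:desc}

Let $f$ be a continuous function on an open interval $I$. Its Riemann derivative of order $n\ge1$ is
\begin{equation} \label{riem}
R_nf(x)=\lim_{h\to0}\frac1{h^n}\sum_{i=0}^n(-1)^i\binom ni f\Big(x+\Big(\frac n2-i\Big)h\Big),
\end{equation}
and the corresponding lower limit is denoted by $\underline R_nf(x)$. Schwarz's theorem says that $f$ is linear if
$R_2f=0$ everywhere, and the same argument shows that $f$ is convex if $\underline R_2f\ge0$ everywhere.
Cantor's uniqueness theorem for trigonometric series rests on this fact, see \cite[Chapter IX]{Z}.

For $n\ge3$ continuity is not enough, since the Riemann derivative of order $n$ of $\pm x_+^{n-2}$ vanishes
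at every point. The classical problem is whether Schwarz's theorem survives when one rules out this example by
requiring $f$ to have $n-2$ derivatives. For $n=3,4$, affirmative answers go back to Verblunsky \cite{V1,V2} and
Saks \cite{S}; see also Weil \cite{We}. Butzer and Kozakiewicz \cite{BK} treated all orders under an additional
domination condition on the difference quotients. Further background can be found in \cite{HL2,T}.
As far as we know, without conditions of this kind the problem has been open for every $n\ge5$, even for $f\in C^{n-2}$.

We solve it for all $n$. Theorem \ref{thm:conv} states that if $f$ has a derivative of order $n-2$ at each point,
possibly only in the sense of Peano, then
\begin{equation} \label{mconv}
\underline R_nf\ge0 \ \text{ everywhere in } I \quad\Longrightarrow\quad f^{(n-2)} \text{ is convex in } I.
\end{equation}

When $R_nf$ vanishes we can dispense with differentiability altogether. Theorem \ref{thm:main} shows that a continuous
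solution of $R_nf=0$ is either a polynomial of degree less than $n$, or has in a neighborhood of some point $c$ the form
\begin{equation} \label{mknot}
f(x)=\text{polynomial}+\sum_{\substack{1\le k\le n-2\\ n-k\text{ even}}}\gamma_k\,(x-c)_+^k,
\end{equation}
with not all $\gamma_k$ equal to zero. Such points $c$ are in fact dense in the singular set of $f$.
Thus every counterexample contains one of the obvious counterexamples.

Theorem \ref{thm:main} is proved for all generalized Riemann derivatives in the sense of \cite{A},
where the nodes are arbitrary and no symmetry is assumed. It gives a finite algebraic test which decides whether
a given derivative of this kind obeys the uniqueness part of Schwarz's theorem, see Corollary \ref{cor:test}.
Every derivative of order one passes the test. Monotonicity and convexity theorems for certain classes of
generalized Riemann derivatives are due to Humke and Laczkovich \cite{HL1,HL2}.

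The reason why the order five differs from the lower ones can be read off from the way the difference in \eqref{riem}
acts at the origin on the powers $x_+^s$. The result is $P(s)h^s$, where up to a non-vanishing factor
$P(s)$ equals $3^s-3$ for $n=3$ and $2^s-4$ for $n=4$. These two-term expressions lead to a recursion
between consecutive scales which can be solved, and all their zeros satisfy $\operatorname{Re}s=n-2$.
For $n=5$ one gets $5^s-5\cdot3^s+10$, which has non-real zeros to the right of that line.
So the difference at a single point does not detect certain oscillating singularities of class $C^{n-2}$.

We use two independent arguments. For \eqref{mknot} we rescale $f^{(n)}$ at places where its Gauss--Weierstrass
integral is large, and pass to a limit. This scheme is borrowed from elliptic regularity theory, cf.\ \cite{Si}.
In the limit the singular set turns out to be discrete. Hence the original singular set contains
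tiny isolated clusters carrying large moments, and we show that such a cluster must be a single point.
For \eqref{mconv} we follow Schwarz in looking at a maximum point, and we test the differences against a positive
weight in the variable $h$, built so that only the real zeros of $P$ matter. The principle that positive solutions see only real
characteristic roots is familiar from oscillation theory, cf.\ \cite{GL}. The category arguments
in both proofs are of the traditional kind.

In Section \ref{sec:prep} we fix the notation and prove the regularity result behind \eqref{mknot}, Lemma \ref{lem:key}.
Section \ref{sec:uniq} deals with functions whose Riemann derivative vanishes, and Section \ref{sec:conv} with convexity.
Section \ref{sec:trig} contains the application to trigonometric series.

\section{Technical preparation} \label{sec:prep}

Fix $n\ge1$. A generalized Riemann difference of order $n$ is an expression
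$$
\Delta_hf(x)=\sum_{j=0}^r a_jf(x+b_jh),
$$
where $b_0=0,b_1,\dots,b_r$ are distinct real numbers, the $a_j$ are real, $a_1,\dots,a_r\neq0$, and
\begin{equation} \label{order}
\sum_{j=0}^r a_jb_j^k=0 \quad\text{for } 0\le k<n, \qquad \sum_{j=0}^r a_jb_j^n=n!.
\end{equation}
The associated derivative is the two-sided limit
$$
Df(x)=\lim_{h\to0}h^{-n}\Delta_hf(x).
$$
This includes $R_n$. Replacing $(a_j,b_j)$ by $((-1)^na_j,-b_j)$ does not change $D$, so we assume that some $b_j$ is positive.
We put
$$
P(s)=\sum_{b_j>0}a_jb_j^s, \qquad c_j=a_jb_j^n, \qquad b_*=\min_{j\ge1}|b_j|, \qquad b^*=\max_{j\ge1}|b_j|.
$$

In this section and the next, functions may be complex-valued, and $f^{(n)}$ is the derivative in the sense of distributions.
If $f$ is continuous and $u=f^{(n)}$, then $h^{-n}\Delta_hf\to u$ as distributions when $h\to0$, and for each fixed $x$
\begin{equation} \label{dh}
\frac{d^n}{dh^n}\,\Delta_hf(x)=\sum_{j=1}^r c_j\,u(x+b_jh)
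\end{equation}
as distributions in $h$. If $u$ is a bounded function on an interval, then $f^{(n-1)}$ is Lipschitz there, and Taylor's formula
gives $Df=u$ almost everywhere in that interval. We write $X\lesssim Y$ when $X\le CY$ with $C$ independent of
the variables under consideration.

The following lemma converts a bound for the differences on the singular set alone into a bound for $f^{(n)}$.

\begin{lem} \label{lem:key}
Let $K\subset\R$ be a compact set without isolated points, and let $f\in C(\R)$ satisfy $\supp f^{(n)}\subset K$.
Assume that for some $M,h_0>0$
$$
|\Delta_hf(x)|\le M|h|^n, \qquad x\in K,\quad |h|\le h_0.
$$
Then $f^{(n)}\in L^\infty(\R)$.
\end{lem}

Its proof depends on two simpler facts.

\begin{lem} \label{lem:disc}
Let $v$ be a non-zero distribution on $\R$, and let $Z$ be the set of those $y\in\R$ for which
$$
\sum_{j=1}^r c_j\,v(y+b_jh)=0
$$
as a distribution in $h\in\R$. Then $Z$ has no accumulation point in $\R$.
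\end{lem}

\begin{proof}
Suppose that $Z$ accumulates at $y_0$. Pairing the sum above with a test function in $h$, we get a smooth function of $y$
which vanishes on $Z$. All its derivatives therefore vanish at $y_0$. In terms of $v_j(h)=v(y_0+b_jh)$ this means that
$$
\sum_{j=1}^r c_jb_j^{-k}\,v_j^{(k)}=0, \qquad k\ge0.
$$
For $0\le k\le r-1$, differentiate this identity $r-1-k$ times. The result is a Vandermonde system for the
distributions $c_jv_j^{(r-1)}$, so they all vanish and $v$ is a polynomial.
We may now set $h=0$ in the definition of $Z$. Since $\sum c_j=n!$, we see that $v$ vanishes on the infinite set $Z$.
Thus $v=0$, a contradiction.
\end{proof}

\begin{lem} \label{lem:mom}
Let $f\in C(\R)$, $u=f^{(n)}$, $p<q$, $d=q-p$ and $L=2b^*/b_*$. Assume that
$$
\supp u\cap[p-Ld,\,q+Ld]\subset[p,q]
$$
and that
$$
|\Delta_hf(p)|,\ |\Delta_hf(q)|\le M|h|^n, \qquad |h|\le 2d/b_*.
$$
Denote by $\tilde u$ the part of $u$ supported in $[p,q]$. Then for each integer $k\ge0$
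\begin{equation} \label{mom}
\big|\big\langle\tilde u,(y-p)^k\big\rangle\big|\le C_kMd^{k+1},
\end{equation}
where $C_k$ depends only on $k$ and on the difference $\Delta$.
\end{lem}

\begin{proof}
As $s\to-\infty$, the term of $P(s)$ with the smallest positive $b_j$ dominates. So we can fix $k_0\ge n+1$ such that
$P(n-k-1)\neq0$ for all $k\ge k_0$. We treat these $k$ first.

Choose $\chi\in C_c^\infty(-2/b_*,2/b_*)$ equal to $1$ on $[-1/b_*,1/b_*]$, and set
$$
\psi(h)=h_+^k\,\chi(h/d), \qquad \psi_j(y)=\psi\big((y-p)/b_j\big), \quad j\ge1.
$$
These functions are of class $C^n$, and $\psi_j$ is supported in $[p-Ld,p+Ld]$. Since $u$ has order at most $n$,
a change of variable gives
$$
(-1)^n\int\Delta_hf(p)\,\psi^{(n)}(h)\,dh=\sum_{j=1}^r c_j|b_j|^{-1}\langle\tilde u,\psi_j\rangle .
$$
A compactly supported distribution of order at most $n$ annihilates every $C^n$ function whose derivatives of order
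at most $n$ vanish on its support, see \cite[Theorem 2.3.3]{H}. On $[p,q]$ we have $\psi_j=0$ if $b_j<0$, and
$\psi_j=b_j^{-k}(y-p)^k$ if $b_j>0$. Consequently, the right-hand side equals
$$
P(n-k-1)\,\big\langle\tilde u,(y-p)^k\big\rangle .
$$
The modulus of the left-hand side is at most $M\int|h|^n|\psi^{(n)}(h)|\,dh\lesssim Md^{k+1}$.
This proves \eqref{mom} for $k\ge k_0$. The same computation at the point $q$, with $\psi(-h)$ in place of $\psi(h)$, gives
$$
\big|\big\langle\tilde u,(q-y)^k\big\rangle\big|\lesssim Md^{k+1}, \qquad k\ge k_0.
$$

The polynomials $z^{k_0}$ and $(1-z)^{k_0}$ are relatively prime. Hence every power $z^k$ is a finite linear combination
of the $z^l$ and $(1-z)^l$ with $l\ge k_0$. Substituting $z=(y-p)/d$, we obtain \eqref{mom} for the remaining $k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $u=f^{(n)}$ and
$$
W_t(x)=\frac1{\sqrt{4\pi}\,t}\exp\Big(-\frac{x^2}{4t^2}\Big), \qquad m(t)=\|u*W_t\|_\infty, \qquad t>0.
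$$
The function $m$ is continuous and non-increasing. Outside a bounded interval $f$ is locally a polynomial, so $u$ is the
sum of a test function and the $n$-th derivative of a compactly supported continuous function. It follows that
$m(t)\lesssim t^{-n}$ for $t\le1$. If $m$ is bounded, then $u\in L^\infty$ by weak$^*$ compactness.
We assume that $m(t)\to\infty$ as $t\to0$ and derive a contradiction.

STEP 1: rescaling. Let $t_i$ be a point where $t^{n+1}m(t)$ attains its maximum over $(0,1/i]$, and choose $x_i$ with
$|u*W_{t_i}(x_i)|=m(t_i)$. Define
$$
f_i(y)=\frac{f(x_i+t_iy)}{t_i^n\,m(t_i)}, \qquad u_i=f_i^{(n)}, \qquad K_i=\frac{K-x_i}{t_i}.
$$
Then $\supp u_i\subset K_i$ and
\begin{gather}
|u_i*W_1(0)|=1, \qquad \|u_i*W_t\|_\infty\le t^{-n-1} \quad\text{for } 0<t\le1, \label{norm} \\
|\Delta_hf_i(y)|\le\frac{M}{m(t_i)}\,|h|^n, \qquad y\in K_i,\quad |h|\le h_0/t_i. \label{small}
\end{gather}

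STEP 2: passing to the limit. For a Schwartz function $\psi$, let $G(s)=\langle u_i*W_{\sqrt s},\psi\rangle$.
By the heat equation, $G^{(l)}(s)=\langle u_i*W_{\sqrt s},\psi^{(2l)}\rangle$. Taylor's formula reads
$$
\langle u_i,\psi\rangle=G(0+)=\sum_{l=0}^n\frac{(-1)^l}{l!}\,G^{(l)}(1)+\frac{(-1)^{n+1}}{n!}\int_0^1s^nG^{(n+1)}(s)\,ds,
$$
and together with \eqref{norm} it yields
\begin{equation} \label{equi}
|\langle u_i,\psi\rangle|\le\sum_{l=0}^{n+1}\big\|\psi^{(2l)}\big\|_{L^1}.
\end{equation}
After passing to a subsequence, the $u_i$ thus converge as tempered distributions to some $v$.
We have $v\neq0$ because $|v*W_1(0)|=1$.

By the Arzel\`a--Ascoli theorem we may also assume that the functions $\min\{1,\dist(\cdot,K_i)\}$ converge locally uniformly.
Let $K_\infty$ be the zero set of their limit. A compact set disjoint from $K_\infty$ is disjoint from $K_i$ for large $i$, so
$\supp v\subset K_\infty$. Each $y\in K_\infty$ is a limit of points $y_i\in K_i$. By \eqref{small},
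the functions $h\mapsto\Delta_hf_i(y_i)$ tend to $0$ locally uniformly. Differentiating $n$ times and using
\eqref{dh} and \eqref{equi}, we get
$$
\sum_{j=1}^r c_j\,v(y+b_jh)=0, \qquad y\in K_\infty.
$$
Lemma \ref{lem:disc} shows that $K_\infty$ is discrete.

STEP 3: an isolated cluster. Take $y_0\in\supp v$, and $\delta>0$ such that $y_0$ is the only point of $K_\infty$ in
$Q=[y_0-\delta,y_0+\delta]$. Let $\eta$ be a test function supported in $Q$ and equal to $1$ near $y_0$.
Then $\eta v$ is a non-zero combination of derivatives of the Dirac measure at $y_0$. So for some $k\ge0$
\begin{equation} \label{nonzero}
\big\langle v,(y-y_0)^k\eta\big\rangle\neq0.
\end{equation}
For large $i$ the set $K_i\cap Q$ is non-empty, and its minimum $p_i$ and maximum $q_i$ tend to $y_0$.
Moreover $p_i<q_i$, since $K_i$ has no isolated points. In view of \eqref{small},
Lemma \ref{lem:mom} applies to $f_i$ and $[p_i,q_i]$ when $i$ is large. It gives
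$$
\big|\big\langle u_i,(y-p_i)^k\eta\big\rangle\big|\le C_k\,\frac{M}{m(t_i)}\,(q_i-p_i)^{k+1}\longrightarrow0.
$$
By \eqref{equi}, the pairing on the left converges to the number in \eqref{nonzero}. This is the required contradiction.
\end{proof}

\section{Functions with vanishing Riemann derivative} \label{sec:uniq}

Let $\Delta$ and $D$ be as in Section \ref{sec:prep}, and define the set of exceptional exponents
$$
E=\{k\in\Z: 1\le k\le n-1,\ P(k)=0\}.
$$
If $k\in E$, then \eqref{order} gives also $\sum_{b_j<0}a_jb_j^k=0$. So the differences of $x_+^k$ at the origin vanish for both signs
of $h$, and $D(x_+^k)=0$ everywhere.

By the singular set of a continuous function $f$ on $I$ we mean $\supp f^{(n)}$. It is the set of points near which $f$
is not a polynomial of degree less than $n$.

\begin{thm} \label{thm:main}
Let $f$ be continuous on an open interval $I$. Assume that $\Delta_hf(x)=O(|h|^n)$ as $h\to0$ for every $x\in I$,
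and that $Df(x)=0$ for almost every $x\in I$. Then the isolated points of the singular set of $f$ are dense in that set.
Near each isolated point $c$,
$$
f(x)=p(x)+\sum_{k\in E}\gamma_k\,(x-c)_+^k,
$$
where $p$ is a polynomial of degree less than $n$ and not all $\gamma_k$ vanish.
\end{thm}

The hypotheses hold, in particular, if $Df=0$ everywhere. This has the following immediate consequence.

\begin{cor} \label{cor:test}
The polynomials of degree less than $n$ are the only continuous functions with $Df=0$ everywhere if and only if
$$
\sum_{b_j>0}a_jb_j^k\neq0, \qquad k=1,\dots,n-1.
$$
For $n=1$ this is always the case.
\end{cor}

\begin{rem}
When $E\neq\emptyset$, the singular set can be uncountable. Fix $k\in E$, let $z_i$ and $\ell_i$ be the midpoints and lengths of the
bounded gaps of the Cantor set, and put
$$
f(x)=\sum_{i\ge1} 2^{-i}\ell_i^n\,(x-z_i)_+^k.
$$
Clearly $Df=0$ off the Cantor set. At a point $x$ of the Cantor set, only the terms with $\ell_i\le2b^*|h|$ contribute to $\Delta_hf(x)$,
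so that $\Delta_hf(x)=O(|h|^{n+k})$. Thus $Df=0$ everywhere, while the singular set is the closure of $\{z_i\}$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u=f^{(n)}$ and $S=\supp u$. Since $Df=0$ almost everywhere,
\begin{equation} \label{bdd}
\text{$u$ vanishes on every open interval on which it is a bounded function.}
\end{equation}

Suppose that an open interval $J$, relatively compact in $I$, meets $S$ but contains no isolated point of $S$.
The sets
$$
\big\{x\in S\cap J: |\Delta_hf(x)|\le N|h|^n \text{ for } |h|\le1/N\big\},
$$
with $N$ running over large integers, are relatively closed and cover $S\cap J$. By Baire's theorem we may shrink $J$,
keeping $S\cap J\ne\emptyset$, so that for some $M$ and $h_0$
\begin{equation} \label{baire}
|\Delta_hf(x)|\le M|h|^n, \qquad x\in S\cap J,\quad |h|\le h_0.
\end{equation}

The set $S\cap J$ contains no open interval. Indeed, on such an interval $u=\lim h^{-n}\Delta_hf$ would be bounded,
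hence zero by \eqref{bdd}. So there are $\alpha<\beta$ in $J\setminus S$ such that $K=S\cap[\alpha,\beta]$ is non-empty.
This set is compact and has no isolated points.

Near $\alpha$ and near $\beta$, the function $f$ is a polynomial of degree less than $n$. Use these two polynomials to extend
$f|_{[\alpha,\beta]}$ to $\R$. By \eqref{baire}, the extension satisfies the hypotheses of Lemma \ref{lem:key}, with a smaller $h_0$.
Hence $u$ is bounded on $(\alpha,\beta)$, and \eqref{bdd} gives $K=\emptyset$. This contradiction proves the first assertion.

Near an isolated point $c$ of $S$, continuity implies that $f(x)=p(x)+\sum_{k=1}^{n-1}\gamma_k(x-c)_+^k$,
with $\deg p<n$ and not all $\gamma_k$ zero. For small $h>0$ we then have
$$
\Delta_hf(c)=\sum_{k=1}^{n-1}\gamma_kP(k)h^k.
$$
This is $O(h^n)$ only if $\gamma_k=0$ for all $k\notin E$.
\end{proof}

To obtain \eqref{mknot}, it remains to identify $E$ for the classical derivative $R_n$.

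\begin{lem} \label{lem:zeros}
For the difference in \eqref{riem}, the real zeros of $P$ are precisely the integers $k$ with $1\le k\le n-2$ and $n-k$ even.
They are simple, and $P(s)>0$ for $s>n-2$. In particular, $P'(n-2)>0$ if $n\ge3$.
\end{lem}

\begin{proof}
The nodes are symmetric about $0$, and the coefficient at $-b_j$ is $(-1)^na_j$. For $k$ as in the statement,
\eqref{order} therefore says that $2P(k)=0$. This accounts for $\lceil n/2\rceil-1$ zeros.
But $P$ is a real exponential sum with $\lceil n/2\rceil$ terms. By Rolle's theorem it has at most
$\lceil n/2\rceil-1$ real zeros, counted with multiplicity. Finally, $P(s)>0$ for large $s$.
\end{proof}

\section{The convexity theorem} \label{sec:conv}

In this section $f$ is real-valued, $n\ge3$, and $\Delta_h$ is the difference in \eqref{riem}.
Recall that $f$ has a Peano derivative of order $k$ at $x$ if there are numbers $f_{(1)}(x),\dots,f_{(k)}(x)$ such that
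$$
f(x+t)=f(x)+\sum_{l=1}^kf_{(l)}(x)\frac{t^l}{l!}+o(t^k), \qquad t\to0.
$$
We shall use two results of Oliver \cite{O}. Suppose that $f_{(k)}$ exists at every point of an interval. Then it has the intermediate value
property. If it is also bounded above or below, then it is the ordinary derivative $f^{(k)}$.

\begin{thm} \label{thm:conv}
Let $n\ge3$. Assume that at every point $x$ of an open interval $I$ the Peano derivative $f_{(n-2)}(x)$ exists
and $\underline R_nf(x)\ge0$. Then $f\in C^{n-2}(I)$ and $f^{(n-2)}$ is convex.
\end{thm}

The function $-x_+^{n-2}$ shows that a Lipschitz derivative of order $n-3$ would not suffice.
As a consequence of the theorem, a function can be recovered from an integrable Riemann derivative.
For $n=2$ this is de la Vall\'ee Poussin's theorem, cf.\ \cite[Chapter IX]{Z}.

\begin{cor} \label{cor:vp}
Let $n\ge3$. Assume that $f_{(n-2)}$ and $\varphi=R_nf$ exist and are finite everywhere in $I$, and that $\varphi$ is locally integrable.
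Then $f^{(n)}=\varphi$ in the sense of distributions.
\end{cor}

The proof of Theorem \ref{thm:conv} requires three lemmas. The first one replaces the observation that
second differences are non-positive at a maximum.

\begin{lem} \label{lem:sign}
Let $\Phi\ge0$ be continuous on an interval $(0,H]$, with $\Phi(h)=o(h^{n-2})$ as $h\to0$. Then
$$
\limsup_{h\to0+}\,h^{-n}\sum_{b_j>0}a_j\Phi(b_jh)\ge0.
$$
\end{lem}

\begin{proof}
All sums in this proof extend over $b_j>0$. Put
$$
\psi(\tau)=e^{(n-2)\tau}\Phi(e^{-\tau}), \qquad \alpha_j=a_jb_j^{n-2}, \qquad \beta_j=\log b_j.
$$
Then $\psi\ge0$, $\psi(\tau)\to0$ as $\tau\to\infty$, and $\sum\alpha_j=P(n-2)=0$.
If the lemma fails, there are $\ve>0$ and a large $\tau_0$ such that
\begin{equation} \label{sub}
\sum\alpha_j\psi(\tau-\beta_j)\le-\ve e^{-2\tau}, \qquad \tau\ge\tau_0.
\end{equation}

We first construct a weight. Consider the continuous function
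$$
A(s)=\sum\alpha_j\int_0^{\beta_j}e^{sy}\,dy,
$$
which equals $P(n-2+s)/s$ for $s\ne0$ and $P'(n-2)$ for $s=0$. By Lemma \ref{lem:zeros}, it is positive on $[-1,2]$.
For $0<\delta<1$ let
$$
\eta(\tau)=e^{2\tau}\big(1+e^{\delta\tau}\big)^{-3/\delta}, \qquad \theta(\tau)=\int_{-\infty}^\tau\eta(y)\,dy.
$$
The logarithmic derivative $s(\tau)=\eta'(\tau)/\eta(\tau)$ takes values in $(-1,2)$ and satisfies $|s'|\le\delta$. Hence
$$
\eta(\tau+y)=\eta(\tau)\,e^{s(\tau)y}\big(1+O(\delta)\big),
$$
uniformly in $\tau\in\R$ and $|y|\le\max|\beta_j|$. We fix $\delta$ so small that
\begin{equation} \label{adj}
\sum\alpha_j\theta(\tau+\beta_j)=\sum\alpha_j\int_0^{\beta_j}\eta(\tau+y)\,dy
=\eta(\tau)\big[A(s(\tau))+O(\delta)\big]>0, \qquad \tau\in\R.
\end{equation}

The functions $\theta_T(\tau)=e^{2T}\theta(\tau-T)$ satisfy the same inequality. Each of them is bounded, because $\eta$ is integrable.
Further, $0<\theta_T(\tau)\le e^{2\tau}/2$, and $\theta_T(\tau)\to e^{2\tau}/2$ as $T\to\infty$.
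For $X>\tau_0$ we write
\begin{align*}
\int_{\tau_0}^X\theta_T(\tau)\sum\alpha_j\psi(\tau-\beta_j)\,d\tau
& =\int_{\tau_0}^X\psi(\tau)\sum\alpha_j\theta_T(\tau+\beta_j)\,d\tau \\
& \quad+\sum\alpha_j\bigg(\int_{\tau_0-\beta_j}^{\tau_0}-\int_{X-\beta_j}^X\bigg)\psi(\tau)\,\theta_T(\tau+\beta_j)\,d\tau .
\end{align*}
The first term on the right is non-negative by \eqref{adj}. The integrals near $\tau_0$ are bounded independently of $T$.
For fixed $T$, those near $X$ tend to $0$ as $X\to\infty$. Thus \eqref{sub} implies
$$
\ve\int_{\tau_0}^\infty e^{-2\tau}\theta_T(\tau)\,d\tau\le C,
$$
with $C$ independent of $T$. Since the integrand tends to $1/2$ as $T\to\infty$, this contradicts Fatou's lemma.
\end{proof}

In the next two lemmas we assume that $g=f_{(n-2)}$ exists everywhere in $I$. Note that $f$ is then continuous.

\begin{lem} \label{lem:usc}
If $g$ is upper semicontinuous and $\underline R_nf>0$ everywhere in an open interval $J\subset I$, then $g$ is convex in $J$.
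\end{lem}

\begin{proof}
Otherwise $g$ rises above its chord over some $[\alpha,\beta]\subset J$. Subtracting from $f$ a polynomial of degree less than $n$,
we may assume that $g(\alpha)=g(\beta)=0$. Then $g$ attains its maximum over $[\alpha,\beta]$ at an interior point $x$.
Being bounded above, $g$ is the ordinary derivative $f^{(n-2)}$ in $(\alpha,\beta)$.

Let $\rho(t)$ be $f(x+t)$ minus its Taylor polynomial of degree $n-2$ at $t=0$. Then $\rho(t)=o(t^{n-2})$. Since
$\rho^{(n-2)}(t)=g(x+t)-g(x)\le0$ for small $|t|$, Lagrange's form of the remainder shows that
$$
\Phi(t)=-\rho(t)-(-1)^n\rho(-t)\ge0
$$
for small $t>0$. By the symmetry of the difference,
$$
\Delta_hf(x)=\Delta_h\rho(0)=-\sum_{b_j>0}a_j\Phi(b_jh).
$$
Lemma \ref{lem:sign} now gives $\underline R_nf(x)\le0$, contrary to the assumption.
\end{proof}

\begin{lem} \label{lem:inf}
Let $S$ be a relatively compact subset of $I$. If $\Delta_hf(x)\ge0$ for all $x\in S$ and $0<h\le h_0$, then
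the restriction of $g$ to $S$ is upper semicontinuous.
\end{lem}

\begin{proof}
Decreasing $h_0$ if necessary, define for $x\in S$ and $0<t\le h_0$
\begin{align*}
F_x(y) & =f(x+y)+(-1)^nf(x-y)-\big(1+(-1)^n\big)f(x), \\
G_t(x) & =\sum_{b_j>0}a_jb_j^{n-2}\int_t^{b_jt}F_x(y)\,y^{1-n}\,dy.
\end{align*}
Each $G_t$ is continuous in $x$. Since $P(n-2)=0$,
$$
\frac{\partial}{\partial t}G_t(x)=t^{1-n}\sum_{b_j>0}a_jF_x(b_jt)=t^{1-n}\Delta_tf(x)\ge0.
$$
By Lemma \ref{lem:zeros}, the Peano expansion of $F_x$ can be written as
$$
F_x(y)=2\sum_{k\in E}f_{(k)}(x)\frac{y^k}{k!}+o(y^{n-2}).
$$
A power $y^k$ with $k\in E$ and $k<n-2$ contributes to $G_t(x)$ a multiple of $P(k)-P(n-2)=0$.
The power $y^{n-2}$ contributes $P'(n-2)$, and the error term contributes $o(1)$ as $t\to0$. Therefore
$$
\frac{2P'(n-2)}{(n-2)!}\,g(x)=\lim_{t\to0}G_t(x)=\inf_{0<t\le h_0}G_t(x), \qquad x\in S.
$$
The constant on the left is positive, and an infimum of continuous functions is upper semicontinuous.
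\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
It is enough to show that $g=f_{(n-2)}$ is convex, since it is then continuous and, by Oliver's theorem, an ordinary derivative.
Adding $\ve x^n$ to $f$ and letting $\ve\to0$ at the end, we may assume that $\underline R_nf>0$ everywhere.
Let $S$ be the relatively closed set of points of $I$ having no neighborhood in which $g$ is convex. Suppose that $S\neq\emptyset$.

STEP 1. For each $x$ we have $\Delta_hf(x)\ge0$ when $h>0$ is small enough. As in the proof of Theorem \ref{thm:main}, Baire's theorem
provides $h_0>0$ and a relatively compact open interval $J$ meeting $S$ such that $\Delta_hf(x)\ge0$ for $x\in S\cap J$
and $0<h\le h_0$. By Lemma \ref{lem:inf}, the restriction of $g$ to $S\cap J$ is upper semicontinuous.

STEP 2. In each component of $I\setminus S$ the function $g$ is convex. At an endpoint lying in $I$, it thus has a one-sided limit,
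finite or not. By the intermediate value property, this limit is the value of $g$ at the endpoint.
In particular, $g\le\max\{g(a),g(b)\}$ in every component $(a,b)$ with $a,b\in I$.

STEP 3. We check that $g$ is upper semicontinuous in $J$. Only points $x\in S\cap J$ need attention.
Let $y\to x$ from the right, the other side being analogous. If $x$ is the left endpoint of a component of $I\setminus S$,
then $g(y)\to g(x)$ by STEP 2. If not, each $y$ close to $x$ lies either in $S$ or in a component whose endpoints tend to $x$
together with $y$. Then $\limsup g(y)\le g(x)$ by STEPS 1 and 2.

STEP 4. Lemma \ref{lem:usc} shows that $g$ is convex in $J$, although $J$ meets $S$. Hence $S$ is empty and $g$ is convex in $I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vp}]
We use de la Vall\'ee Poussin's method of minorants. The assertion is local, so let $\varphi$ be integrable on a bounded interval $I$.
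Given $\ve>0$, the Vitali--Carath\'eodory theorem provides an upper semicontinuous $\psi\le\varphi$ with
$\int_I(\varphi-\psi)<\ve$. Let $\Psi$ be an $n$-fold primitive of $\psi$. The quotient $h^{-n}\Delta_h\Psi(x)$ is the mean
of $\psi(x+h(t_1+\dots+t_n))$ over $t\in[-1/2,1/2]^n$. Its upper limit as $h\to0$ is therefore at most $\psi(x)\le\varphi(x)$.

Thus Theorem \ref{thm:conv} applies to $f-\Psi$, and $f^{(n)}\ge\psi$ as distributions. Letting $\ve\to0$, we get $f^{(n)}\ge\varphi$.
The same argument for $-f$ gives the opposite inequality.
\end{proof}

\section{Uniqueness for Riemann summable trigonometric series} \label{sec:trig}

Let $n\ge3$, and consider a trigonometric series
\begin{equation} \label{series}
\sum_{k\in\Z}\lambda_ke^{ikx}, \qquad\text{where}\quad \sum_{k\neq0}|\lambda_k|\,|k|^{-n}<\infty.
\end{equation}
It defines a periodic distribution $u$. The series is said to be summable $(R,n)$ at $x$ to the value $\varphi(x)$ if
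\begin{equation} \label{means}
\lim_{h\to0}\bigg(\lambda_0+\sum_{k\neq0}\lambda_ke^{ikx}\Big(\frac{\sin kh}{kh}\Big)^n\bigg)=\varphi(x).
\end{equation}
The use of higher Riemann derivatives in uniqueness questions for such series goes back to \cite{V1}.

\begin{thm} \label{thm:trig}
Let $n\ge3$, and assume that the series \eqref{series} is summable $(R,n)$ at every point to a finite value $\varphi(x)$.
\begin{itemize}
\item[(i)] If $\varphi=0$ almost everywhere, then the isolated points of $\supp u$ are dense in $\supp u$.
Near each of them, $u$ is a combination of derivatives of odd order of a Dirac measure.
\item[(ii)] If $\varphi=0$ almost everywhere and $\lambda_k=o(|k|)$, then all the $\lambda_k$ vanish.
\item[(iii)] If $\varphi$ is integrable over a period and $\sum_{k\neq0}|\lambda_k|k^{-2}<\infty$, then \eqref{series} is the Fourier
series of $\varphi$.
\end{itemize}
\end{thm}

In (ii), one cannot replace $o(|k|)$ by $O(|k|)$. The series $\sum_{k\ge1}k\sin kx$ represents a multiple of the periodized
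derivative of the Dirac measure. Since $n-2\in E$, it is summable $(R,n)$ to $0$ everywhere.

\begin{proof}[Proof of Theorem \ref{thm:trig}]
The function
$$
f(x)=\lambda_0\frac{x^n}{n!}+\sum_{k\neq0}\frac{\lambda_k}{(ik)^n}\,e^{ikx}
$$
is continuous, and $f^{(n)}=u$. The expression under the limit in \eqref{means} equals $(2h)^{-n}\Delta_{2h}f(x)$, with $\Delta$
the difference in \eqref{riem}. So $R_nf=\varphi$ everywhere.

Part (i) follows from Theorem \ref{thm:main} and Lemma \ref{lem:zeros}. Indeed, the $n$-th derivative of $(x-c)_+^l$ is
$l!\,\delta_c^{(n-1-l)}$, and $n-1-l$ is odd for $l\in E$.

For (ii), suppose that $u\neq0$. By (i), there is a smooth periodic cutoff function $\chi$ such that the Fourier coefficients of
$\chi u$ have the form $e^{-ikc}q(k)$, with $q$ a non-zero odd polynomial. On the other hand, these coefficients are the
convolution of $(\lambda_k)$ with a rapidly decreasing sequence. By dominated convergence they are $o(|k|)$, which is impossible.

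Under the hypothesis of (iii), $f$ is of class $C^{n-2}$. Corollary \ref{cor:vp}, applied to the real and imaginary parts of $f$,
gives $u=\varphi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J.M. Ash, \emph{Generalizations of the Riemann derivative}, Trans. Amer. Math. Soc. 126 (1967), 181--199.

\bibitem{BK} P.L. Butzer, W. Kozakiewicz, \emph{On the Riemann derivatives for integrable functions},
Canad. J. Math. 6 (1954), 572--581.

\bibitem{GL} I. Gy\H{o}ri, G. Ladas, \emph{Oscillation theory of delay differential equations}, Clarendon Press, Oxford, 1991.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{HL1} P.D. Humke, M. Laczkovich, \emph{Monotonicity theorems for generalized Riemann derivatives},
Rend. Circ. Mat. Palermo (2) 38 (1989), 437--454.

\bibitem{HL2} P.D. Humke, M. Laczkovich, \emph{Convexity theorems for generalized Riemann derivatives},
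Real Anal. Exchange 15 (1989/90), 652--674.

\bibitem{O} H.W. Oliver, \emph{The exact Peano derivative}, Trans. Amer. Math. Soc. 76 (1954), 444--456.

\bibitem{S} S. Saks, \emph{On the generalized derivatives}, J. London Math. Soc. 7 (1932), 247--251.

\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{T} B.S. Thomson, \emph{Symmetric properties of real functions}, Marcel Dekker, New York, 1994.

\bibitem{V1} S. Verblunsky, \emph{The generalized third derivative and its application to the theory of trigonometric series},
Proc. London Math. Soc. (2) 31 (1930), 387--406.

\bibitem{V2} S. Verblunsky, \emph{The generalized fourth derivative}, J. London Math. Soc. 6 (1931), 82--84.

\bibitem{We} C.E. Weil, \emph{Monotonicity, convexity and symmetric derivates}, Trans. Amer. Math. Soc. 221 (1976), 225--237.

\bibitem{Z} A. Zygmund, \emph{Trigonometric series}, 2nd ed., Cambridge University Press, Cambridge, 1959.

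\end{thebibliography}

\end{document}
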